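\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{\Large\bf On a Yamabe Type Problem on Non-Contractible Thin Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf ABSTRACT.-}
We study the problem $-\Delta u=u^{(n+2)/(n-2)}$, $u>0$ in $\Omega$, $u=0$ on $\partial\Omega$. Bahri and Coron proved that it is solvable when $\Omega$ has nontrivial homology mod $2$, and it has been asked since then whether non-contractibility is enough. We prove that it is enough for thin domains, in every dimension and codimension and for every small thickness $\e$. The main case is that of domains with the homology of a point, where the solution is produced by the fundamental group. This solution concentrates along a shortest non-contractible closed geodesic and has energy of order $1/\e$. More generally, every strictly minimizing family of simple closed geodesics, and every nondegenerate simple closed geodesic, in a thin part of a domain carries a solution, whatever the rest of the domain is.}

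\section{Introduction}

This paper is about the solvability of
$$
(P_\Omega)\qquad -\Delta u=u^{p},\quad u>0\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega),\qquad p=\frac{n+2}{n-2},
$$
in a bounded domain $\Omega\subset\R^n$, $n\ge3$. A solution is a conformal factor, vanishing on the boundary, for which $u^{4/(n-2)}|dx|^2$ has constant positive scalar curvature.

There is no solution in a smooth starshaped domain (Pohozaev \cite{P}). There is one in every smooth domain with $\widetilde H_*(\Omega;\mathbb Z_2)\ne0$ (Bahri and Coron \cite{BC}), and also in some contractible domains (Dancer \cite{Da}, Ding \cite{Di}). A question which goes back to \cite{BC} and to Brezis \cite{Br} is whether \emph{every non-contractible} smooth domain has a solution. For $n=3$ this follows from \cite{BC}. For $n\ge4$ there are non-contractible domains with the integral homology of a point. The argument of \cite{BC} starts from a nonzero homology class, as do its later versions (see \cite{RRY} for a recent one), so it does not apply to these domains. To our knowledge, no existence theorem based on the fundamental group is known.

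We answer the question for thin domains. Let $M\subset\R^n$ be a smooth embedded submanifold of dimension $m$, $1\le m\le n-1$. Let $h>0$ be a smooth bounded function and $\sigma$ a smooth bounded normal field on $M$, and set
$$
A_\e=\{x+\e(\sigma(x)+h(x)y)\ :\ x\in M,\ y\perp T_xM,\ |y|<1\}.
$$
We call $A_\e$ a \emph{thin domain} if $M$ is the interior of a compact connected submanifold $\overline M$ with possibly empty boundary, $\sigma$ and $h^2$ are smooth on $\overline M$, and $h^2$ vanishes on $\partial M$ with nonzero differential. For small $\e$, $A_\e$ is then a smooth bounded domain with the homotopy type of $M$. Every connected finite complex has the homotopy type of some thin domain.

The thin annuli of \cite{BEH,BEHO} correspond to a closed hypersurface $M$, with $h=1/2$ and $\sigma$ half the unit normal. Ben Ayed, El Mehdi, Hammami and Ould Ahmedou showed in those papers that the energy of solutions on such annuli tends to infinity as $\e\to0$; see \cite{BEOP} for the Morse index. One should therefore look for solutions of large energy. Our main result is the following.

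\begin{thm}\label{t:1}
If the thin domain $A_\e$ is not contractible, then $(P_{A_\e})$ has a solution for every sufficiently small $\e$.
\end{thm}

For example, the Poincar\'e sphere minus a ball embeds in $\R^4$ \cite{Z}. The thin shells over it have the homology of a point, and they carry solutions.

Theorem \ref{t:1} rests on a local result. We give $M$ the metric $\hat g=h^{-2}|dx|^2$, and we parametrize closed curves on $\R/\mathbb Z$ with constant speed. Let $\G$ be a nonempty compact set of simple closed geodesics of $\hat g$, all of the same length $\ell_0$, invariant under shifts of the parameter. We consider two situations:
\begin{itemize}
\item[(a)] every closed curve which is close to $\G$ in $W^{1,\infty}$ and does not belong to $\G$ has length greater than $\ell_0$;
\item[(b)] $\G$ consists of the shifts of one geodesic, which has no nonzero periodic normal Jacobi field.
\end{itemize}

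\begin{thm}\label{t:2}
Let $m\ge2$ and let $\G$ satisfy {\rm(a)} or {\rm(b)}. Let $\Omega_\e$ be domains, contained in a fixed ball, which coincide with $A_\e$ in a fixed neighborhood of the union of the curves of $\G$. Then there is $C>0$ such that, for every small $\e$, problem $(P_{\Omega_\e})$ has a solution $u_\e$ with
$$
\frac1{C\e}\le\int_{\Omega_\e}|\nabla u_\e|^2\le\frac C\e .
$$
Moreover, there are closed curves $c_\e$ in $M$, whose $W^{1,\infty}$ distance to $\G$ tends to $0$, with the following properties. Every ball of radius $C\e$ centered on $c_\e$ contains a point where $\e^{(n-2)/2}u_\e\ge1/C$, and
$$
\e^{\frac{n-2}2}u_\e(x)\le C\exp\Big(-\frac1C\min\Big\{\frac{\dist(x,c_\e)}\e,\frac1{\sqrt\e}\Big\}\Big)\quad\mbox{if }\dist(x,c_\e)\ge C\e .
$$
\end{thm}

Theorem \ref{t:2} makes no topological assumption, and it applies both to thin annuli and to contractible domains. Its geometric assumption cannot be dropped. Consider the thin domain $\{(x,t)\in\R^2\times\R:|x|<1,\ |t|<\e h(|x|)\}$, where $r/h(r)$ is a Morse function. If this function has no critical point, the domain is starshaped. Otherwise the function has a local minimum, which gives a geodesic of type (b). So in this family there are solutions for small $\e$ exactly when $\hat g$ has a closed geodesic.

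We do not settle the question of \cite{BC,Br} for domains which are not thin. The simply connected case of Theorem \ref{t:1} is only the argument of \cite{BC} with other coefficients, and we include it for completeness.

The closest earlier work is that of Pacard, Pacella and Sciunzi \cite{PPS}. In tubes around closed submanifolds, and for $\e$ outside a set of resonances, they construct solutions spread over the whole submanifold. Such tubes have nontrivial homology. Concentration on curves for other exponents was obtained by perturbation methods, under nondegeneracy and nonresonance conditions, in \cite{MM,DKW,DMP}. See also \cite{ACP} for multibump solutions in tubes. Here no value of $\e$ is excluded, the geodesics in (a) may be degenerate, and no limit profile has to be known.

Our strategy is to weaken the nonlinearity outside a tube of width $O(\e)$ around a closed curve $c$, in the spirit of del Pino and Felmer \cite{DF}. Bubbles then stay in the tube, which has homology even if the domain has none. For a fixed $c$ the resulting solution presses on the wall of the tube and does not solve $(P_{\Omega_\e})$. We therefore treat $c$ as an unknown and run the argument of Bahri and Coron on the space of pairs $(c,u)$. The main point is that every penalized solution behaves like a single string under positive tension. At each place it can touch only one side of the tube, so if it touches the wall at all, the energy can be lowered by moving $c$.

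The proof uses the blow up analysis of Schoen \cite{S2} and Y.~Y.~Li \cite{L}, the Pohozaev identity in the form of \cite{S1}, and Farina's estimate for stable solutions \cite{Fa}. Conserved forces and torques were used for surfaces of constant mean curvature in \cite{KKS} and for semilinear equations in \cite{Gu}. The idea of combining them with the moving plane method \cite{GNN} to locate a plane of symmetry is taken from Farina, Malchiodi and Rizzi \cite{FMR}.

Section 2 fixes the notation and introduces the penalized problem. Section 3 describes the asymptotic behavior of its solutions, and Section 4 computes the force they exert on the tube. The two theorems are proved in Section 5. Three auxiliary estimates are collected in the Appendix.

\section{Notation}

We set $q=p+1$ and $J(v)=\frac12\int|\nabla v|^2-\frac1q\int v_+^q$. The functions
$$
\delta_{(a,\lambda)}(x)=(n(n-2))^{\frac{n-2}4}\Big(\frac{\lambda}{1+\lambda^2|x-a|^2}\Big)^{\frac{n-2}2}
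$$
are called bubbles, and $S=J(\delta_{(a,\lambda)})$. They are the only positive solutions of $-\Delta v=v^p$ in $\R^n$ \cite{CGS}. This equation has no positive solution in a half-space which vanishes on the boundary \cite{GS}.

From now on we are in the setting of Theorem \ref{t:2}, and $\Omega=\Omega_\e$. Constants $C$ depend only on the data of that theorem, unless a further dependence is shown by an index.

\medskip\noindent{\bf The metric.}
Let $\pi$ be the nearest point projection onto $M$, defined near the curves of $\G$. Extend $h\circ\pi$ from a neighborhood of these curves to a smooth positive function $h$ on $\R^n$, constant near infinity. We use the metric $g=(\e h)^{-2}|dx|^2$ and the unknown $u=(\e h)^{(n-2)/2}v$. The equation $-\Delta v=v^p$ becomes $L_gu=u^p$, where $L_g=-\Delta_g+O(\e^2)$ is the conformal Laplacian. We write $\|u\|^2=\int uL_gu\,dv_g=\int|\nabla v|^2dx$. Distances and integrals in $\Omega$ refer to $g$.

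Let $\chi$ be a normal chart of $(M,\hat g)$ at a point, or a Fermi chart along a short geodesic segment. With an orthonormal frame of the normal bundle, the formula $x+\e(\sigma(x)+h(x)y)$, $x=\chi(\e\xi)$, defines coordinates $(\xi,y)$. In them $\Omega$ is a part of the slab
$$
D=\{(\xi,y)\in\R^m\times\R^{n-m}:|y|<1\},\qquad \xi=(s,z)\in\R\times\R^{m-1}.
$$
We call the $\xi$ directions horizontal. Differentiating the formula gives $g=\hat g_{ij}(\e\xi)d\xi^id\xi^j+|dy|^2+\e b(\e,\e\xi,y)$ with $b$ smooth. Put $Z=\e^{-1/2}$. In a Fermi chart we get, for $|z|\le Z$,
\begin{equation}\label{metric}
g-g_{\rm eucl}=O(\e),\qquad \partial_\xi g=O(\e^2(1+|z|)),
\end{equation}
and the same bounds hold for the derivatives of these quantities. In a normal chart, \eqref{metric} holds with $|\xi|$ in place of $|z|$.

\medskip\noindent{\bf Polygons.}
Let $\Pol(N,\alpha)$ be the set of closed geodesic polygons $c$ of $(M,\hat g)$, with $N$ sides of equal length and vertices $c(i/N)$, whose $W^{1,\infty}$ distance to $\G$ is less than $\alpha$. Their exterior angles $\alpha_i$ are $O(\alpha)$. We write $\ell(c)$ for the length. We always assume that $N$ is large, that $N\alpha$ is small and that $\e<\alpha$.

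If the $i$th vertex moves with speed $t_i$ along the $i$th side, the length of that side varies at the rate $t_{i+1}\cos\alpha_{i+1}-t_i$. These rates can be prescribed up to a common constant, with $\max|t_i|$ at most $CN$ times their maximum: this is clear when all $\alpha_i=0$, and follows in general by perturbation. Hence $\Pol(N,\alpha)$ is a manifold. Furthermore, if $V_i^0$ is a bounded vector at the $i$th vertex, orthogonal to the $i$th side, there is a tangent vector $V=(V_i)$ to $\Pol(N,\alpha)$ with
\begin{equation}\label{tangent}
V_i=V_i^0+O(N\alpha).
\end{equation}

For $c\in\Pol(N,\alpha)$ we put
$$
d(x)=d_c(x)=\min\{\e^{-1}\dist_{\hat g}(\pi(x),c),\,Z\}
$$
near the curves of $\G$, and $d=Z$ in the rest of $\Omega$. In the Fermi chart of a side we have $d\ge|z|/2$ for $|z|\le Z$, because the curves of $\G$ are uniformly embedded.

\medskip\noindent{\bf The penalized problem.}
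Define $\eta\in(0,1)$ by $p\eta^{p-1}=1/4$. Fix $R\ge\max\{10,\rho_0,R_0+1\}$, where $\rho_0$ and $R_0$ are given by Lemmas \ref{l:decay}(i) and \ref{l:stable}. Choose a smooth function $\psi\ge0$ on $(0,\infty)$ such that
$$
\psi=0\mbox{ on }[\eta,\infty),\qquad 0\le-t\psi'(t)\le2R,\qquad \psi(t)\ge2R\log\frac\eta{2t}.
$$
For each $N$, choose $\zeta\in C^1(\R)$ with $|\zeta'|\le1$ and
\begin{gather*}
\zeta=1\mbox{ on }(-\infty,R],\qquad \zeta'<0\mbox{ on }(R,4R),\qquad |\zeta'|\le1/N\mbox{ on }[R,3R],\\
\zeta(t)=(4R-t)_+^9\quad\mbox{for }t\ge4R-1/2 .
\end{gather*}
For $t>0$ set $K(d,t)=\zeta(d-\psi(t))$ and
$$
f=Kt^p,\qquad F=\int_0^tf,\qquad \phi=-\partial_dF,\qquad \mathcal N=F-\frac{tf}q=-\frac1q\int_0^tr^q\partial_rK(d,r)\,dr .
$$
For $t\le0$ these four functions are $0$. The function $f$ is nonincreasing in $d$, and $f_t\le pt^{p-1}$. We also have
\begin{equation}\label{N}
0\le\phi\le t^q,\qquad 0\le\mathcal N\le R\phi,\qquad \mathcal N\le C\min\{t,\eta\}^q .
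\end{equation}
Since $N$ is large,
\begin{equation}\label{super}
tf_t-f\ge\tfrac{p-1}2\,t^p\quad\mbox{for }d\le3R .
\end{equation}
The penalized problem and its functional are
$$
(P_c)\qquad L_gu=f(d_c,u),\quad u>0,\quad u\in H^1_0(\Omega);\qquad I(c,u)=\frac12\|u\|^2-\int_\Omega F(d_c,u).
$$
Solutions are bounded. In the thin part they are $C^2$ and $W^{3,2}$ up to the boundary. The \emph{contact set} of $u$ is $\{\phi(d,u)>0\}=\{K(d,u)<1\}$. If it is empty, $u$ solves the original problem.

Almost every point has a unique nearest point on $c$. By dominated convergence, $I$ is of class $C^1$ in $(c,u)$, and
\begin{equation}\label{dI}
\e\,\partial_cI[V]=-\int_{\{d<Z\}}\phi\,\langle Y,\mathbf n\rangle .
\end{equation}
Here $Y$ is the broken Jacobi field with values $V_i$ at the vertices, taken at the point of $c$ nearest to $\pi(x)$, and $\mathbf n$ is the unit vector at that point directed towards $\pi(x)$.

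\medskip\noindent{\bf The stress tensor.}
For a solution of $(P_c)$ let
$$
T=-\frac{n-2}{4(n-1)}\,u^2\,{\rm Ric}^\circ\big(u^{\frac4{n-2}}g\big)-\mathcal Ng ,
$$
where $^\circ$ denotes the trace free part. In a flat metric the first term equals $-\frac1{2(n-1)}(n\,du\otimes du-(n-2)u\nabla^2u)^\circ$. The scalar curvature of $u^{4/(n-2)}g$ is $\frac{4(n-1)}{n-2}K$. By the Bianchi identity, the first term therefore has divergence $-\frac1qu^q\nabla[K(d,u)]$. It follows that $\dv T=\phi\nabla d$, that is,
\begin{equation}\label{flux}
\int_{\partial\omega}T(\nu,X)=\int_\omega\Big(\phi\,X(d)+\frac12\langle T,\Lie_Xg\rangle\Big)
\end{equation}
for every vector field $X$ and every Lipschitz region $\omega$ in the thin part. If $X$ is conformal, then $\frac12\langle T,\Lie_Xg\rangle=-\mathcal N\dv X$. On $\partial\Omega$ we have $T(\nu,X)=-\frac12u_\nu^2\langle X,\nu\rangle$.

For a flat harmonic function $A|x|^{2-n}+H(x)$, with $H$ regular at $0$ and $\mathcal N=0$, a direct computation gives
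\begin{equation}\label{pole}
\int_{\partial B_r}T(\nu,\cdot)=c_nA\nabla H(0),\qquad \int_{\partial B_r}T(\nu,x)=\frac{n-2}2\,c_nAH(0),
\end{equation}
where $c_n=(n-2)|S^{n-1}|$.

\section{Asymptotic behavior of the penalized solutions}

We show here that a solution of $(P_c)$, whatever its energy, can concentrate only at points which are separated from each other and from the boundary. Let
$$
Q=\big(\zeta(d)u^{p-1}\big)^{1/2},\qquad\mbox{so that}\qquad 0\le Ku^{p-1}-Q^2\le\min\{u,\eta\}^{p-1}.
$$
A point $a$ is a \emph{peak} if $Q(a)\ge1$, the ball $B(a,1/Q(a))$ lies in $\Omega\cap\{d<4R\}$, $Q\le2Q(a)$ in this ball, and $a$ is the only critical point of $u$ in it. The set $\mathcal A$ of peaks is finite. For $a\in\mathcal A$ put
$$
\varrho(a)=\min\{1,\dist(a,\partial\Omega),4R-d(a)\},\qquad r(a)=\min\{\varrho(a),\dist(a,\mathcal A\setminus\{a\})\}.
$$
By the definition of a peak, $r(a)Q(a)\ge1/2$.

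\begin{thm}\label{t:3}
There is $r_1>0$ such that, if $N\alpha$ is small enough, every peak of every solution of $(P_c)$ satisfies $r(a)\ge r_1$. Fix $r_0\le r_1/8$, and set $\Omega'=\Omega\setminus\bigcup_{a\in\mathcal A}B(a,r_0)$ and $\Lambda=\sup_{\Omega'}u$. Then $\Lambda\le C$, and
\begin{equation}\label{bounds}
u\le C\Lambda e^{-d/2R}\ \mbox{ in }\Omega',\qquad |T|\le C\Lambda^2e^{-d/R}\ \mbox{ in }\Omega'\cap\{d<Z\},\qquad \int_{B(x,1)}\phi\le C\Lambda^2\ \mbox{ for all }x .
\end{equation}
\end{thm}

We argue along sequences $(N,\alpha,\e,c,u)$ with $N\alpha\to0$, where $N$ may or may not be bounded. We omit the index and pass to subsequences freely. In normal coordinates centered at points of $c$, with the $s$ axis along a side, $\Omega$ tends to $D$, $g$ to the flat metric and $d$ to $|z|$. Also $\nabla d\to z/|z|$ locally uniformly where $z\ne0$. When we rescale around a point we use Euclidean coordinates, in which $g$ is $1+O(\e)$ times the flat metric at bounded distance.

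\begin{lem}\label{l:bubble}
Let $r\to0$ and $rQ(x_0)\ge1/C$. Assume that $rQ$ stays bounded on $\Omega\cap B(x_0,lr)$ for each fixed $l$. Then $\dist(x_0,\partial\Omega)/r\to\infty$ and $(4R-d(x_0))/r\to\infty$, and $u(x_0+r\,\cdot)/u(x_0)$ converges in $C^2_{loc}(\R^n)$ to a multiple of a bubble.
\end{lem}

\begin{pf}
The rescaled function solves a linear equation with locally bounded coefficients. Since $d$ is constant on the fibers of $\pi$, it is bounded at a point of the fiber of $x_0$ which lies at rescaled distance at most $2$ from $x_0$ and at least $1$ from $\partial\Omega$. By Harnack's inequality and its boundary version (Carleson's estimate), it converges to some $U>0$. The limit is defined either in $\R^n$, or in a half-space whose boundary contains the horizontal directions, and in that case it vanishes on the boundary.

The ratio $(4R-d(x_0))/r$ cannot tend to $0$, for then $rQ$ would not be locally bounded. Suppose that it has a finite limit $b$. Then $-\Delta U=k(b-e\cdot x)_+^9U^p$, with $k>0$ and $e$ a horizontal unit vector. Being superharmonic, $U$ is at least $|x|^{1-n}/C$ at infinity in some open cone where $-e\cdot x\ge|x|/2$. Since $(n-1)(p-1)\le8$, we get $-\Delta U/U\to\infty$ in this cone. This is impossible for a positive function, by comparison with the first eigenfunctions of unit balls.

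So the ratio tends to infinity, and $\zeta(d)/\zeta(d(x_0))\to1$ at scale $r$. Thus $-\Delta U=kU^p$, and the lemma follows from \cite{CGS,GS}.
\end{pf}

As a consequence,
\begin{equation}\label{Q}
Q\le C\big(1+\dist(\cdot,\mathcal A)^{-1}\big).
\end{equation}
Indeed, suppose that the maximum of $Q\min\{1,\dist(\cdot,\mathcal A)\}$ tends to infinity. Lemma \ref{l:bubble} applies at a maximum point $x_0$, with $r=1/Q(x_0)$. A bubble has a single critical point, which is nondegenerate. So there is a peak at distance $O(r)$ from $x_0$, a contradiction.

Next we look at a single peak $a$. Let $\bar u(\rho)$ be the mean of $u$ on $\partial B(a,\rho)$. Let $z_a$ be the limit of the $z$ coordinate of $a$, viewed as the vector $(0,z_a,0)$.

\begin{lem}\label{l:peak}
Let $r\le r(a)$ and $rQ(a)\to\infty$. Then, locally uniformly in $\{0<|x|<1/2\}$,
$$
rQ(a+rx)\to0,\qquad u(a+rx)/\bar u(r/4)\to A|x|^{2-n}+H(x),
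$$
where $A>0$ and $H$ is harmonic near $0$. Furthermore:
\begin{itemize}
\item[\rm(i)] $H(0)\le0$, and $\nabla H(0)=\theta z_a$ for some $\theta\ge0$;
\item[\rm(ii)] if $r$ is bounded below and $\nabla H(0)=0$, then $H(0)=0$ and $\int_{B(a,r/4)}\phi=o(\bar u(r/4)^2)$;
\item[\rm(iii)] $r\inf_{B(a,1/Q(a))}|\zeta'(d)|/\zeta(d)\to0$.
\end{itemize}
\end{lem}

\begin{pf}
In $B(a,r/2)$ we have $Q\le C/|x-a|$ by \eqref{Q}, and $\zeta(d)$ is comparable to $\zeta_a=\zeta(d(a))$. By Lemma \ref{l:bubble}, at scale $1/Q(a)$ the function $u$ tends to a bubble centered at $a$. So $w(\rho)=\rho^{(n-2)/2}\bar u(\rho)$ decreases on an interval starting at $C/Q(a)$. Let $\rho\le r/4$ be the right end of the largest such interval. Then $\rho Q(a)\to\infty$, and
\begin{equation}\label{w}
w(\rho)^2=o\big(\zeta_a^{-(n-2)/2}\big).
\end{equation}
By Harnack's inequality, $\rho Q\to0$ and $\rho^2Ku^{p-1}\to0$ on annuli of size $\rho$. Hence $u(a+\rho x)/\bar u(\rho)$ tends to a positive harmonic function $A|x|^{2-n}+H$ in the punctured ball of radius $\lim r/2\rho$. The monotonicity of $w$ gives $A>0$. By \eqref{N}, the term $\mathcal Ng$ of $T$ is negligible on these annuli.

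Consider the measures $\rho\,w(\rho)^{-2}\phi\,dv_g$, rescaled by $\rho$. If $B(a,r/2)$ meets $\{d>R\}$, there is a constant unit vector $e$ with $\partial_ed\ge1/2$ in that ball. Apply \eqref{flux} to the translations, which are conformal with divergence $O(\e)$, and use $\mathcal N\le R\phi$. By \eqref{pole}, the limit flux is finite and is the same through all spheres. So the measures are bounded and converge to a mass $\theta'\ge0$ at the origin, and
$$
c_nA\nabla H(0)=\theta'z_a/|z_a|,
$$
where $\theta'=0$ if $|z_a|<R$. For the dilation, the term $\phi\,X(d)$ then disappears in the limit, and we obtain
$$
\frac{n-2}2\,c_nAH(0)=-n\lim w(\rho)^{-2}\int_{B(a,\rho)}\mathcal N\le0 .
$$

If $r/\rho\to\infty$, then $H$ is constant, and $w'(\rho)=0$ gives $H=A>0$. This is a contradiction. So $\rho$ is comparable to $r$, which proves the convergence and (i). Claim (ii) follows from the last two formulas and $\mathcal N\le R\phi$. Finally, the integral of $\phi$ over $B(a,1/Q(a))$ is at least $C^{-1}\zeta_a^{-n/2}\inf|\zeta'(d)|$. Since the measures are bounded, \eqref{w} gives (iii).
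\end{pf}

\begin{pfn}{Theorem \ref{t:3}}
We begin with an observation. Suppose that $r=r(a)\to0$, and that all peaks $b$ at distance $O(r)$ from $a$ satisfy $r(b)\ge r/C$. We claim that $rQ(b)\to\infty$ for all of them.

For these peaks $r(b)=O(r)$, so $rQ(b)$ is bounded below, and the numbers $\zeta(d(b))$ are comparable. If $rQ(b)$ were bounded for one of them, Harnack's inequality would bound $rQ$ below near the others. By Lemma \ref{l:peak}, $rQ$ would then be bounded at all of them. Lemma \ref{l:bubble} would apply at $a$ and give $r(a)/r\to\infty$, which is absurd. This proves the claim. It follows that $u(a+r\,\cdot)/\bar u(r/4)$ tends to a positive harmonic function $U$ with a pole at each limit of peaks.

Now suppose that $\min_{\mathcal A}r/\varrho\to0$, and let $a$ be a minimum point. The observation applies, and $U$ is defined in $\R^n$ with at least two poles. Then $H(0)>0$, against Lemma \ref{l:peak}(i). So $r\ge\varrho/C$ on $\mathcal A$.

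Next suppose that $\min_{\mathcal A}\varrho\to0$, and let $a$ be a minimum point. The observation applies again. By Lemma \ref{l:peak}(iii), $(4R-d(a))/r\to\infty$, so $\varrho(a)=\dist(a,\partial\Omega)$. Thus, after a rigid motion, $U$ is defined in $\{x_n>0\}$, it vanishes on the boundary, and no pole is lower than $a$. We can write
$$
U=\sum_bA_b\big(|x-b|^{2-n}-|x-b^*|^{2-n}\big)+A_\infty x_n,
$$
with $A_b>0$, $A_\infty\ge0$ and $b^*$ the mirror image of $b$. Each term of the regular part at $a$ has a nonnegative $x_n$ derivative at $a$, and the image terms have a positive one. But $\nabla H(0)$ is horizontal by Lemma \ref{l:peak}(i). This contradiction proves the existence of $r_1$.

Outside the balls $B(a,r_0/4)$ we have $Q\le C$, so Harnack's inequality holds there. Since $Q^2=u^{p-1}$ in $\{d\le R\}$, it gives $u\le C$ in $\Omega'\cap\{d\le4R\}$. Lemma \ref{l:decay}(ii), with $r=4R$, then gives $\Lambda\le C$ and the first bound in \eqref{bounds}. The second follows from elliptic estimates. The third follows from $\phi\le u^q$ in $\Omega'$, and from \eqref{flux} for a translation in each ball $B(a,r_0)$.
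\end{pfn}

We fix $r_0$ so small that, along each side of $c$, every interval of length $1$ contains a value of $s$ whose cross section misses all the balls $B(a,r_0)$. This is possible because the peaks are $r_1$-separated and lie in $\{d<4R\}$.

By a \emph{local limit} we mean a limit, away from the peaks, in normal coordinates centered at points of $c$. Let $G$ be the Green's function of $D$, with singularity $|x|^{2-n}$.

\begin{cor}\label{c:lim}
If $\Lambda$ is bounded below, every nonzero local limit of $u$ is a positive classical solution in $D$, and the convergence is $C^2_{loc}$ in $\overline D$. If $\Lambda\to0$, every nonzero local limit of $u/\Lambda$ has the form $\sum_aA_aG(\cdot,a)$, where $a$ runs over the limits of peaks and $0<A_a\le C$. In that case Lemma \ref{l:peak} applies at each peak with $r=r_1$.
\end{cor}

\begin{pf}
If $Q(a)\to\infty$ for a peak at bounded distance, the local limit of $u$ is $0$ by Lemma \ref{l:peak}. If $Q(a)$ stays bounded, then $1\le u(a)\le C\Lambda$ by Harnack's inequality. It remains to note that a bounded harmonic function in $D$ which vanishes on $\partial D$ is $0$.
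\end{pf}

\section{The force exerted on the tube}

We first show that contact occurs only where the penalization is weak. For a unit vector $e\in\R^{m-1}$, let $D_t=D\cap\{z\cdot e>t\}$, and let $U^t$ be the reflection of $U$ in $\{z\cdot e=t\}$.

\begin{lem}\label{l:mp}
Assume that $\Lambda$ is bounded below, and let $U$ be a nonzero local limit of $u$ which is bounded in $D_{t_0}$. Suppose either that $-\Delta U=f(|z|,U)$ and $t_0\ge0$, or that $-\Delta U=U^p$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $\partial_eU<0$ in $D_{t_0}$;
\item[\rm(ii)] some translates of $U$ in $s$ converge to a positive solution which is symmetric about a plane $\{z\cdot e=t^*\}$ with $t^*>t_0$.
\end{itemize}
\end{lem}

\begin{pf}
Let $t\ge t_0$ and $w=U^t-U$. At points of $D_t$ where $w<0$ and $U\le\eta$ we have $-\Delta w\ge w/4$. By Lemma \ref{l:decay}(i), if $w$ is negative somewhere in $D_t$, then it is negative at a point of $D_t$ where $U>\eta$. By \eqref{bounds} this cannot happen for large $t$.

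Let $t^*\ge t_0$ be the least number such that $U^t\ge U$ in $D_t$ for all $t\ge t^*$. If $t^*=t_0$, Hopf's lemma gives (i); indeed $U^t\equiv U$ for some $t>t_0$ would make $-\partial_eU$ vanish on an open set, hence in $D_{t_0}$ by the strong maximum principle, against \eqref{bounds}.

Otherwise there are $t_k\uparrow t^*$ and $x_k\in D_{t_k}$ with $U^{t_k}(x_k)<U(x_k)$ and $U(x_k)>\eta$. These points have bounded $z$ and stay away from $\partial D$. Translate them to $s=0$. By a diagonal argument, the translates of $U$ converge to a nonzero local limit $\widetilde U$ of $u$, which is classical by Corollary \ref{c:lim}. The function $\widetilde U^{t^*}-\widetilde U$ is a nonnegative supersolution of a linear equation in $D_{t^*}$. At the limit of $x_k$ it has either an interior zero or a zero normal derivative. So it vanishes identically.
\end{pf}

\begin{pro}\label{p:weak}
For each $N$ there is $\alpha(N)\in(0,N^{-2})$ such that, if $\alpha\le\alpha(N)$, the contact set of every solution of $(P_c)$ lies in $\{R<d<2R,\ u>\eta/4\}$.
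\end{pro}

\begin{pf}
It is enough to prove that $u\le\eta/8$ in $\{d\ge2R\}$. Indeed, Lemma \ref{l:decay}(ii) then gives $u\le\frac\eta4e^{-(d-2R)/2R}$ there, so that $d-\psi(u)\le R$ and $K=1$. At a contact point we thus have $\psi(u)<d-R<R$, whence $u>\eta/4$.

Fix $N$, let $\alpha\to0$, and suppose that $u>\eta/8$ at some point with $d\ge2R$. By Lemma \ref{l:peak}(iii), a peak with $Q(a)\to\infty$ has $d(a)\le R+o(1)$. So $u$ is uniformly bounded in $\{d\ge R+1/2\}$. We obtain a local limit $U$ which is at least $\eta/8$ at a point $(s,z,y)$ with $|z|\ge2R$. Apply Lemma \ref{l:mp} with $e=z/|z|$ and $t_0=R+1$.

In case (ii), the symmetric solution $\widetilde U$ is bounded, and $f(|z|,\widetilde U)$ takes equal values at symmetric points. As $t^*>R$ and $\zeta$ is strictly decreasing on $[R,4R]$, this forces $\zeta(|z|)=0$ wherever $\widetilde U>\eta$. So $-\Delta\widetilde U\le\widetilde U/4$ in $D$, and $\widetilde U=0$ by Lemma \ref{l:decay}(i). This is absurd.

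So (i) holds. The horizontal ball of radius $R-1$ around $(s,2Re)$ lies in $D_{R+1}\cap\{|z|<3R\}$. By \eqref{super} and Lemma \ref{l:stable}, $U(s,z,y)\le U(s,2Re,y)\le\eta/16$, a contradiction.
\end{pf}

From now on $\alpha\le\alpha(N)$. In the Fermi chart of a side, call $s$ \emph{good} if it is at distance at least $1$ from the ends and its cross section misses the balls $B(a,r_0)$. For good $s$ we define the tension, the shear and the moment by
$$
\tau(s)=\int T_{ss},\qquad \beta(s)=\int T_{sz},\qquad \mu(s)=\int z\,T_{ss},
$$
where the integrals are taken over $\{|z|<Z/2,\ |y|<1\}$ with respect to $dz\,dy$. All three are $O(\Lambda^2)$.

On each side fix good values $s^-<s^+$ at distance at most $2$ from the two ends. Between them, $d=|z|$ on the contact set, and we define $\Phi(s)$ by
$$
\int_{s_1}^{s_2}\Phi\,ds=\int_{\{s_1<s<s_2\}}\phi\,\frac z{|z|}\,dv_g .
$$
The rest of the contact set consists of $N$ pieces of bounded size, which we call corners.

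\begin{lem}\label{l:bal}
For good $s_1,s_2$ on one side, $\tau(s_2)-\tau(s_1)=O(\e\Lambda^2)$. If they belong to $[s^-,s^+]$ and $Y(s)\in\R^{m-1}$ is smooth, then
\begin{equation}\label{side}
\Big[\beta\cdot Y-\mu\cdot Y'\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\Phi\cdot Y\,ds+\Lambda^2\,O\Big(\e\|Y\|_\infty+\frac{\|Y'\|_\infty}N+\frac{\|Y''\|_{C^2}}{N\e}\Big).
\end{equation}
At a vertex, with $\mathbf e$ denoting the unit tangent of a side,
\begin{equation}\label{corner}
(\tau\mathbf e+\beta)(s^-_{\rm out})-(\tau\mathbf e+\beta)(s^+_{\rm in})=\int_{\rm corner}\phi\,\mathbf n+O(\e\Lambda^2).
\end{equation}
\end{lem}

\begin{pf}
The tensor $T$ is not bounded by $C\Lambda^2$ in the balls $B=B(a,r_0)$. We claim that nevertheless, for every smooth field $X$,
\begin{equation}\label{korn}
\Big|\int_B\langle T,\Lie_Xg\rangle\Big|\le C\Lambda^2\|\Lie_Xg\|_{C^2(B)} .
\end{equation}
For $n\ge3$, the third derivatives of $X$ are linear combinations of the second derivatives of its trace free Euclidean deformation tensor. Since $g$ is conformally flat, there is therefore a conformal field $X_0$ with $\|X-X_0\|_{C^1(B)}\le C\|\Lie_Xg\|_{C^2(B)}$. The same bound then holds for $\dv X_0$. The contribution of $X_0$ to the integral is $-2\int_B\mathcal N\dv X_0$. That of $X-X_0$ is expressed by \eqref{flux} through $T|_{\partial B}$ and $\phi$. So \eqref{korn} follows from \eqref{N} and \eqref{bounds}.

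Now apply \eqref{flux} between two cross sections, to $X=\partial_s$ and to $X=Y\cdot\partial_z-(Y'\cdot z)\partial_s$. Both fields are tangent to $\partial\Omega$. The first is a Euclidean Killing field, and the second has $\Lie_Xg_{\rm eucl}=-2(Y''\cdot z)ds^2$. The side has length $O(1/N\e)$, and the flux through $|z|=Z/2$ is exponentially small. The first two assertions follow from \eqref{metric}, \eqref{bounds} and \eqref{korn}.

For \eqref{corner}, use the constant horizontal fields of the normal chart at the vertex. The two Fermi charts differ from this chart by rigid motions, up to errors $O(\e(1+|\xi|)^3)$ in $C^1$. If the two cross sections intersect far from $c$, the region between them is counted with its orientation.
\end{pf}

The component of \eqref{corner} along a side shows that $\tau$ jumps by $O(\alpha\Lambda^2)$ at a vertex. So the oscillation of $\tau/\Lambda^2$ along the whole of $c$ is $O(N\alpha)$. The next result says that the solution is a single string under tension.

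\begin{pro}\label{p:string}
Consider a sequence of solutions with $N\to\infty$ and $\alpha\le\alpha(N)$, such that $\Lambda$ converges and $\tau/\Lambda^2\to\tau_0$. Then $\tau_0>0$. For each local limit there is $\bar z\in\R^{m-1}$ such that, at bounded distance,
$$
\mu/\Lambda^2\to\tau_0\bar z,\qquad \beta/\Lambda^2\to0,\qquad \phi/\Lambda^2\to0\ \mbox{ in }L^1_{loc},
$$
and every limit $(s,z,y)$ of contact points satisfies $\bar z\cdot z\ge|z|$.
\end{pro}

\begin{pf}
{\bf Step 1.} Assume that $\Lambda\to0$, and let $U=\sum A_aG(\cdot,a)$ be a nonzero local limit of $u/\Lambda$. Let $p_t$ be the Dirichlet heat kernel of $\{|y|<1\}$. Then
$$
G(a,b)=c_n\int_0^\infty(4\pi t)^{-m/2}e^{-|\xi_a-\xi_b|^2/4t}p_t(y_a,y_b)\,dt .
$$
Hence, for distinct poles, $\nabla_{z_a}G(a,b)=k_{ab}(z_b-z_a)$ with $0<k_{ab}=k_{ba}\le Ce^{-|a-b|}$. The regular part of $G(\cdot,a)$ has no horizontal gradient at $a$. By Lemma \ref{l:peak}(i),
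$$
\sum_{b\ne a}A_bk_{ab}(z_b-z_a)=\theta_az_a,\qquad\theta_a\ge0 .
$$
Put $\chi_a=(1-|s_a|/l)_+$, multiply by $2A_a\chi_a^2z_a$ and sum over $a$. This gives
$$
2\sum_aA_a\theta_a\chi_a^2|z_a|^2+\sum_{a\ne b}A_aA_bk_{ab}|\chi_az_a-\chi_bz_b|^2=\sum_{a\ne b}A_aA_bk_{ab}(\chi_a-\chi_b)^2z_a\cdot z_b .
$$
The right hand side is $O(1/l)$. Letting $l\to\infty$, we see that all the $z_a$ equal one vector $\bar z$, and that $\theta_az_a=0$.

By Lemma \ref{l:peak}(ii), $\phi/\Lambda^2\to0$ in $L^1_{loc}$, and both fluxes in \eqref{pole} vanish at every pole. Since $U$ is radial in $z-\bar z$, its shear is $0$ and its moment is $\tau_0\bar z$. Contact points have $u>\eta/4$, so they tend to poles. At such a limit $z=\bar z$ and $|z|\ge R$. Thus the assertions on local limits hold for $U$.

\smallskip
{\bf Step 2.} We prove that $\tau_0>0$. By \eqref{bounds}, a maximum point of $u$ in $\Omega'$ has bounded $d$, so it gives a nonzero local limit $U$ of $u/\Lambda$. If $\Lambda\not\to0$, a multiple of $U$ solves $-\Delta U=U^p$, because $1-K\le R/N$ by Proposition \ref{p:weak}. If $\Lambda\to0$, then $U$ is described by Step 1. In both cases, \eqref{flux} for the dilation of $\R^n$ gives, between limits of good sections,
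$$
\tau_0(s_2-s_1)+E(s_2)-E(s_1)=\frac12\int_{\partial D\cap\{s_1<s<s_2\}}U_\nu^2 .
$$
Here $E(s)=\int T(\partial_s,z\cdot\partial_z+y\cdot\partial_y)$, which is bounded by \eqref{bounds}.

If $\tau_0\le0$, then $\int_{\partial D}U_\nu^2<\infty$. By Hopf's lemma, Harnack's inequality and \eqref{bounds}, it follows that $E(s)\to0$ along good sections as $|s|\to\infty$. The identity then gives $U_\nu\equiv0$, which is impossible. So $\tau_0>0$. In particular no local limit is zero, and the proof is complete when $\Lambda\to0$.

\smallskip
{\bf Step 3.} Assume that $\Lambda\not\to0$. As no local limit is zero, $u$ is uniformly bounded by Corollary \ref{c:lim}, and $\phi\le u^q/N\to0$. A local limit $U$ of $u$ is a bounded solution of $-\Delta U=U^p$. Its tension $\tau>0$ and its shear $\beta$ are constant, and $\mu'=\beta$. Since $\mu$ is bounded, $\beta=0$ and $\mu=\tau\bar z$ with $\bar z$ constant.

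Apply Lemma \ref{l:mp} with any $e$ and with $t_0=\bar z\cdot e$. A limit of translates of $U$ has the same $\tau$ and $\mu$, while symmetry about $\{z\cdot e=t^*\}$ implies $\mu\cdot e=\tau t^*$. This excludes case (ii). So $\partial_eU<0$ for $z\cdot e>\bar z\cdot e$.

Let $(s,z,y)$ be a limit of contact points and $e=z/|z|$. If $\bar z\cdot e<1$, then $\partial_eU<0$ in the horizontal ball of radius $R-1$ around $(s,z)$. Lemma \ref{l:stable} gives $U(s,z,y)\le\eta/16$, against Proposition \ref{p:weak}.
\end{pf}

We can now describe the derivative of $I$ with respect to the curve.

\begin{pro}\label{p:force}
There are $N$ and $\alpha_0>0$ such that, for $\e<\alpha_0$ and $c\in\Pol(N,\alpha_0)$, every solution $u$ of $(P_c)$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\tau\ge\Lambda^2/N$ on all good sections;
\item[\rm(ii)] there is $\bar\tau\ge\Lambda^2/N$ such that $\e\,\partial_cI[V]=\bar\tau\,d\ell[V]+O_N(\e\Lambda^2|V|)$ for all $V$ tangent to $\Pol(N,\alpha_0)$;
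\item[\rm(iii)] if $\partial_cI(c,u)=0$, then the contact set of $u$ is empty.
\end{itemize}
\end{pro}

\begin{pf}
We first deduce (ii) from (i). Let $|V|=1$. The $k$th derivative in $s$ of the Jacobi field in \eqref{dI} is $O_N(\e^k)$. Apply \eqref{side} to its normal part on each side, and take the scalar product of \eqref{corner} with $V_i$ at each vertex. The shear terms cancel, and we find
$$
\e\,\partial_cI[V]=\sum_i\big\langle(\tau\mathbf e)_{\rm in}-(\tau\mathbf e)_{\rm out},V_i\big\rangle+O_N(\e\Lambda^2)=\sum_i\tau_i\,d\ell_i[V]+O_N(\e\Lambda^2).
$$
Here $\ell_i$ is the length of the $i$th side and $\tau_i$ is the value $\tau(s^-)$ on it. Since $d\ell_i[V]=d\ell[V]/N$, we get (ii), with $\bar\tau$ the mean of the $\tau_i$.

Suppose now that, for every large $N$, (i) or (iii) fails for some solution with $\alpha_0=\alpha(N)$. Proposition \ref{p:string} applies to a subsequence, and shows that (i) holds along it for large $N$. So $\partial_cI=0$ and $\int\phi>0$ along this subsequence.

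On each side define
$$
\tilde\mu(s)=\mu(s^-)+\beta(s^-)(s-s^-)+\int_{s^-}^s(s-t)\Phi(t)\,dt,\qquad s^-\le s\le s^+,
$$
so that $\tilde\mu''=\Phi$. By \eqref{side} with affine $Y$, we have $\tilde\mu=\mu+O(\Lambda^2/N)$ and $\tilde\mu'=\beta+O(\e\Lambda^2)$ on good sections. By Proposition \ref{p:string}, $\tilde\mu/\Lambda^2$ therefore tends to $\tau_0\bar z$ in every local limit. Consequently the two end values of $\tilde\mu$ at a vertex agree up to $o(\Lambda^2)$, and
\begin{equation}\label{one}
\langle\tilde\mu,\mathbf n\rangle\ge(\tau_0-o(1))\Lambda^2\quad\mbox{on the contact set},
\end{equation}
where in a corner $\tilde\mu$ stands for either end value.

By \eqref{tangent} there is a tangent vector $V$ such that $V_i=\tilde\mu(s^-)/\Lambda^2+o(1)$ at the initial vertex of each side. Let $\bar\mu$ be the affine function which agrees with $\tilde\mu$ at $s^\pm$. The $\hat g$-length of the sides tends to $0$, so the normal part of the Jacobi field of $V$ is $\bar\mu/\Lambda^2+o(1)$. By \eqref{dI} and \eqref{one},
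$$
-\e\,\partial_cI[V]\ge(\tau_0-o(1))\int\phi+\frac1{\Lambda^2}\sum_{\rm sides}\int_{s^-}^{s^+}\tilde\mu''\cdot(\bar\mu-\tilde\mu)\,ds .
$$
Each integral in the sum equals $\int|(\tilde\mu-\bar\mu)'|^2\,ds\ge0$. Hence $\partial_cI[V]<0$, a contradiction.
\end{pf}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}

We fix $N$ and $\alpha_0$ as in Proposition \ref{p:force}, and take any small $\alpha<\alpha_0$. We first choose a compact set $\C\subset\Pol(N,\alpha)$, a relatively open subset $\C^-$ and a vector field $V^0$.

In case (a), let $\C=\{c\in\Pol(N,\alpha):\ell(c)\le\ell_0+\delta\}$, where $\delta>0$ is small and, by Sard's theorem, $\ell_0+\delta$ is a regular value of $\ell$. This set is compact. Let $\C^-=\emptyset$ and $V^0=-\nabla\ell$.

In case (b), the Hessian of $\ell$ along $\G$ is the index form on broken normal Jacobi fields. So $\G$ is a nondegenerate critical circle, and $\ell=\ell_0+|x^+|^2-|x^-|^2$ in Morse--Bott coordinates. Let $\C=\{|x^\pm|\le2\delta\}$, $\C^-=\C\cap\{|x^-|>\delta\}$ and $V^0=(4\delta^2-|x^-|^2)(x^--x^+)$.

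In both cases there is a nonzero class $[\C]\in H_*(\C,\C^-;\mathbb Z_2)$, and the forward flow of $V^0$ preserves $\C$ and $\C^-$. Choose finitely many further fields $V^i$, in opposite pairs and compactly supported in the interior of $\C\setminus\C^-$, which span the tangent space in a neighborhood of the critical set of $\ell$ in $\C$. On the rest of $\C\setminus\C^-$, the function $d\ell[V^0]$ is bounded above by a negative constant. By Proposition \ref{p:force}(ii), the following holds for small $\e$:
\begin{equation}\label{star}
\mbox{if $c\in\C\setminus\C^-$, $u$ solves $(P_c)$ and $\partial_cI[V^i]\ge0$ for all $i\ge0$, then $\partial_cI=0$.}
\end{equation}

\begin{pro}\label{p:exist}
For small $\e$ there are $c\in\C$ and a solution $u$ of $(P_c)$ such that $\partial_cI(c,u)=0$ and $I(c,u)\le C/\e$.
\end{pro}

We fix $\e$ and set up the proof in a form which will be used again. Let $j=1$ and $\Sigma=\K=\R/\mathbb Z$, and take coefficients in $\F=\mathbb Z_2$. Put $\iota(c,v)=c(v)+\e\sigma(c(v))$ for $v\in\Sigma$. For $d_c(x)\le R$, let $\vartheta(c,x)\in\K$ be the argument, divided by $2\pi$, of
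$$
\int_0^1e^{2\pi\sqrt{-1}\,t}\big(\varrho_1-|x-c(t)|\big)_+dt,
$$
where $\varrho_1>0$ is small and independent of $\e$. Then $\vartheta$ is continuous, and $\vartheta(c,\iota(c,v))$ is close to $v$. So the latter map pulls back the fundamental class of $\K$ to the class in $H^j(\C\times\Sigma)$ dual to $\C\times\{v_0\}$, for any $v_0\in\Sigma$.

The Euclidean balls of radius $r=\e\min h/2$ around the points $\iota(c,v)$ lie in $\Omega\cap\{d<R\}$, where $I$ coincides with $J$. Let $\rho$ be as in Lemma \ref{l:test}. Choose an even integer $k_0\le C/\e$ such that each $\iota(c,\Sigma)$ is covered by $k_0/2$ sets of Euclidean diameter $\rho r$. We assume, for a contradiction, that there is no pair $(c,u)$ as in the proposition with $I\le(k_0+1)S$.

Let $\mathcal X=\C\times H^1_0(\Omega)$ and $\mathcal X^-=\C^-\times H^1_0(\Omega)$. We metrize the weak convergence of nonnegative measures on $\overline\Omega$, write $[x]$ for the Dirac mass at $x$, and set
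$$
\Pi(c,u)=\Big(c,\frac{u_+^q\,dv_g}{nS}\Big),\qquad \mathcal S_k=\Big\{\Big(c,\sum_{i=1}^k[x_i]\Big):c\in\C,\ x_i\in\overline\Omega,\ d_c(x_i)\le R\Big\}.
$$

\begin{lem}\label{l:def}
There is a deformation of $\mathcal X$, which preserves $\mathcal X^-$ and does not increase $I$, whose final map $\Theta$ has the following property. Suppose that $\Theta w_l\notin\mathcal X^-$, and that $I(w_l)$ and $I(\Theta w_l)$ tend to the same number $b\le(k_0+1)S$. Then $b=kS$ for some integer $k\ge0$, and along a subsequence $\Pi w_l$ and $\Pi\Theta w_l$ tend to the same point of $\mathcal S_k$.
\end{lem}

\begin{pf}
We use finitely many flows on $\mathcal X$. The first is $\dot u=-\nabla_uI/(1+\|\nabla_uI\|)$. The second transports $u$ along a smooth field $X_c$, which is tangent to $\partial\Omega$, is supported in $\{d_c<5R\}$, and satisfies $X_c(d_c)\le-1/2$ near $\{R\le d_c\le4R\}$. A partition of unity gives such a field depending smoothly on $c$. The remaining flows move $c$ along the fields $V^i$.

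Along each flow, the derivative $\dot I(t,w)$ is jointly continuous. We run the flow from $w$ for the time $t=t(w)$ defined by
$$
t=\min\Big\{1,\ \min_{0\le t'\le t}\big(-\dot I(t',w)\big)_+\Big\}.
$$
The right hand side is nonincreasing in $t$, so $t(w)$ is unique and continuous. The functional decreases by at least $t^2$. If $t<1$, there is $t'\le t$ with $\dot I(t',w)\ge-t$. Let $\Theta$ be the composition of these steps.

For a sequence as in the statement, all the times tend to $0$. The first step gives a Palais--Smale sequence in $u$. It is bounded, because $qI-\partial_uI[u]=(\frac q2-1)\|u\|^2-q\int\mathcal N$ and $\mathcal N$ is bounded. Running the flows for times $o(1)$ preserves the Palais--Smale property. It also preserves the limit $c\in\C\setminus\C^-$, the weak limit $u_0$ and the limit of $\Pi$.

The nonlinearity differs from $\zeta(d)u_+^p$ by a bounded term. So Struwe's decomposition \cite{St} applies: up to $o(1)$ in $H^1$, the sequence is the sum of $u_0$ and of $k\ge0$ asymptotically orthogonal bubbles, multiplied by $\zeta_i^{-(n-2)/4}$ and concentrating at points $x_i$, where $\zeta_i=\zeta(d(x_i))>0$. Here $u_0$ is $0$ or solves $(P_c)$, and
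$$
b=I(c,u_0)+S\sum_i\zeta_i^{-(n-2)/2}.
$$

Up to weakly continuous terms, the derivative of $I$ along the second flow is
$$
\int\Big(\big(\tfrac12|\nabla u|^2-F\big)\dv X_c-\nabla X_c(\nabla u,\nabla u)+\phi\,X_c(d)\Big).
$$
The full derivative vanishes at $u_0$, and a bubble contributes nothing to the first two terms. Hence the upper limit of the derivative is at most $-\frac{nS}{2q}\sum_i|\zeta'(d(x_i))|\zeta_i^{-n/2}$. At the times $t'$ of the second step, its lower limit is nonnegative. So $\zeta'(d(x_i))=0$, which means that $d(x_i)\le R$ and $\zeta_i=1$.

It follows that $\phi$ converges in $L^1$, so $\partial_cI$ converges to $\partial_cI(c,u_0)$. The remaining steps give $\partial_cI(c,u_0)[V^i]\ge0$ for all $i$. By \eqref{star} and our assumption, $u_0=0$.
\end{pf}

\begin{pfn}{Proposition \ref{p:exist}}
We follow the scheme of \cite{BC}. Let $W^b=\{I<b\}\cup\mathcal X^-$ and $W_k=W^{(k+1)S}$. If $b'<b\le(k_0+1)S$ and $[b',b]$ contains no multiple of $S$, then by Lemma \ref{l:def} a power of $\Theta$ maps $W^b$ into $W^{b'}$. Hence, for $0\le k\le k_0$ and $0<\gamma<S/2$, the inclusion gives
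\begin{equation}\label{iso}
H_*(W^{kS+\gamma},W^{kS-\gamma})\cong H_*(W_k,W_{k-1}).
\end{equation}

\emph{Test classes.} Let $t_*$ be given by Lemma \ref{l:test} for $k_0$ points. Let $B_k$ be the space of measures $\kappa=\sum_{i=1}^kt_i[v_i]$ on $\Sigma$, with $t_i\ge0$ and $\sum t_i\le t_*$. Let $\dot B_k$ consist of those with fewer than $k$ atoms or with mass $t_*$. The set $B_k\setminus\dot B_k$ is open in the space of unordered configurations of $k$ points of $\Sigma\times(0,\infty)$. Since $j+1$ is even, permutations preserve the orientation, and we have a fundamental class $[B_k]\in H_{k(j+1)}(B_k,\dot B_k)$. The measures having an atom at $v_0$ define in the same way a class $[B_k']$, of degree lower by $j$.

Put $(X_k,Y_k)=(\C,\C^-)\times(B_k,\dot B_k)$, $b_k=[\C]\times[B_k]$ and $b_k'=[\C]\times[B_k']$. With the truncated bubbles of Lemma \ref{l:test}, define
$$
\Gamma(c,\kappa)=\Big(c,\ (\e h)^{\frac{n-2}2}\sum_it_i\varphi_{(\iota(c,v_i),\lambda)}\Big).
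$$
For large $\lambda$, $\Gamma$ maps $(X_k,Y_k)$ into $(W^{kS+\gamma},W^{kS-\gamma})$ for every $k\le k_0$, and it maps $X_{k_0}$ into $W_{k_0-1}$. So $\Gamma_*b_{k_0}=0$ in $H_*(W_{k_0},W_{k_0-1})$.

Consider the boundary of $B_k'$. The face where the atom at $v_0$ has zero mass is $B_{k-1}$. The face of total mass $t_*$ is sent by $\Gamma$ into $W_{-1}$. The other faces, where an atom vanishes or two atoms collide, have codimension at least $2$. Therefore
\begin{equation}\label{bd}
\partial\,\Gamma_*b_k'=\pm\Gamma_*b_{k-1}\quad\mbox{in }H_*(W_{k-1},W_{k-2}).
\end{equation}

\emph{Choice of the parameters.} The map $(c,\sum[x_i])\mapsto\sum\vartheta(c,x_i)$ sends the compact set $\mathcal S_k$ into a finite subcomplex of $\K$. It extends continuously, with values in that subcomplex, to a $\theta$-neighborhood of $\mathcal S_k$. We take $\theta$ so small that a map into $\mathcal S_k$ and any map $\theta$-close to it have homotopic compositions with this extension. Let
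$$
O=\{w\in W^{kS+\gamma}:\dist(\Pi w,\mathcal S_k)<\theta\},
$$
and let $\omega\in H^j(O)$ be the pull-back of the fundamental class of $\K$. Let $Y'=X_k\cap(\Theta\Gamma)^{-1}(W^{kS-\gamma})$. Let $O'$ be the set of $(c,\kappa)\in X_k$ such that $\kappa\notin\dot B_k$ and $\Pi\Theta\Gamma(c,\kappa)$ is $\theta$-close to $(c,\sum[\iota(c,v_i)])$. Both sets are open in $X_k$, and $Y_k\subset Y'$. By Lemmas \ref{l:def} and \ref{l:test}(ii), if $\gamma$ is small and then $\lambda$ is large, we have for all $k\le k_0$
$$
\Theta(W^{kS+\gamma})\subset W^{kS-\gamma}\cup O,\qquad X_k=Y'\cup O'.
$$

\emph{Induction.} Suppose that $\Gamma_*b_k=0$, with $k\ge1$. By \eqref{iso}, $(\Theta\Gamma)_*b_k=0$ in
$$
H_*(W^{kS-\gamma}\cup O,W^{kS-\gamma})\cong H_*(O,O\cap W^{kS-\gamma}).
$$
On $O'$, the class $\omega'=(\Theta\Gamma)^*\omega$ is induced by the map $\sum_i\vartheta(c,\iota(c,v_i))$. It is thus the Thom class of the set of measures having an atom at $v_0$. So $\omega'\cap b_k=\pm b_k'$ in $H_*(X_k,Y')\cong H_*(O',O'\cap Y')$. By naturality of the cap product,
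$$
\pm(\Theta\Gamma)_*b_k'=\omega\cap(\Theta\Gamma)_*b_k=0 .
$$
Hence $\Gamma_*b_k'=0$ in $H_*(W_k,W_{k-1})$, and \eqref{bd} gives $\Gamma_*b_{k-1}=0$.

We conclude that $\Gamma_*b_0=[\C]\times\{0\}$ vanishes in $H_*(W^\gamma,W^{-\gamma})$. But $I\ge0$ on a small ball $\{\|u\|\le r_2\}$, and $I>\gamma$ on its boundary if $\gamma$ is small. By excision, the homology of $\{I<\gamma,\ \|u\|<r_2\}$ relative to its part in $\mathcal X^-$ is a direct summand of $H_*(W^\gamma,W^{-\gamma})$. The projection of this pair to $(\C,\C^-)$ sends $\Gamma_*b_0$ to $[\C]\ne0$. This is the desired contradiction.
\end{pfn}

\begin{pfn}{Theorem \ref{t:2}}
Let $(c,u)$ be given by Proposition \ref{p:exist}. By Proposition \ref{p:force}(iii), the contact set is empty. So $u_\e=(\e h)^{-(n-2)/2}u$ solves $(P_{\Omega_\e})$, and $\int|\nabla u_\e|^2=nI(c,u)\le C/\e$. The decay estimate is \eqref{bounds}.

Suppose that $u\le\eta$ up to distance $l$ from some point of $c$. Then there is no peak in that region. Lemma \ref{l:decay}(i) and \eqref{bounds} give $\tau\le C\Lambda^2e^{-l/C}$ on the nearest good section, so $l\le C$ by Proposition \ref{p:force}(i). This yields the points where $u_\e$ is large. In particular there are at least $1/(C\e)$ disjoint unit balls centered at points where $u>\eta$. By small energy regularity, $\int u^q\ge1/C$ on each of them, which gives the lower bound on the energy.

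None of these constants depends on $\alpha$. Letting $\alpha$ tend to $0$ slowly with $\e$, we obtain curves $c_\e$ which tend to $\G$.
\end{pfn}

\begin{pfn}{Theorem \ref{t:1}}
If $m=1$, then $M$ is a circle and \cite{BC} applies. For $m\ge2$ we distinguish two cases.

\smallskip
{\bf Case 1.} \emph{$M$ is not simply connected.} Near $\partial M$, use $t=h^2$ and its gradient lines as coordinates. Then $\hat g=(a\,dt^2+g_t)/t$, with $a>0$ and $g_t$ a smooth family of metrics on $\partial M$. For $t\le t_0$ small, $g_t/t$ is decreasing in $t$. So the retraction onto the compact set $\{h^2\ge t_0\}$ strictly shortens every nonconstant closed curve which leaves this set.

The least length of a non-contractible loop is therefore attained, and the minimizers form a compact set $\G$ of closed geodesics of $M$. They are simple: a double point would split such a loop into two shorter ones, one of them non-contractible. Curves close to $\G$ are non-contractible, so (a) holds. Theorem \ref{t:2} gives a solution for all small $\e$.

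\smallskip
{\bf Case 2.} \emph{$\Omega=A_\e$ is simply connected.} By the theorems of Whitehead and Hurewicz, there is a first $i\ge2$ with $H_i(\Omega;\mathbb Z)\cong\pi_i(\Omega)\ne0$. By \cite{BC} we may assume that this group is finite of odd order. Take a cyclic summand of order $l^a$, with $l$ prime, and let $\F=\mathbb Z_l$.

If $i$ is odd, let $j=i$ and $\Sigma=S^i$. If $i$ is even, let $j=i+1$, and let $\Sigma$ be $S^i$ with a $j$-cell attached by a map of degree $l^a$. A generator of the summand gives a map $\iota:\Sigma\to\Omega$. By the universal coefficient theorem, $\iota$ is injective on $H_j(\Sigma;\F)=\F$.

Let $\K$ be an Eilenberg--MacLane complex $K(\F,j)$, realized as a topological abelian group. There is a map $\vartheta:\overline\Omega\to\K$ such that $\vartheta\circ\iota$ pulls back the fundamental class to the class dual to a point $v_0$ of the top cell of $\Sigma$. Now take for $\C$ a point, $\C^-=\emptyset$ and $d\equiv0$, so that $I=J$. Use only the first flow in Lemma \ref{l:def}, and let $r=\dist(\iota(\Sigma),\partial\Omega)/2$. The proof of Proposition \ref{p:exist} uses only the properties of $\Sigma$, $\iota$ and $\vartheta$ just listed, the fact that the top cell is a cycle over $\F$, and the oddness of $j$. It gives a solution of $(P_\Omega)$.
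\end{pfn}

\section{Appendix}

\begin{lem}\label{l:decay}
Let $\theta_0=\frac14(\min h/\max h)^{(n-2)/2}$, where $h$ is the extended function of Section 2.
\begin{itemize}
\item[\rm(i)] There is $\rho_0$ with the following property for small $\e$. If $w\ge0$ satisfies $L_gw\le w/4$ in $\{|\xi|<\rho_0,\ |y|<1\}$, in a normal chart, and vanishes for $|y|=1$, then $w\le\theta_0\sup w$ on $\{\xi=0\}$. The same holds in the flat slab. In particular, a bounded $w\ge0$ with $-\Delta w\le w/4$ in $D$ and $w=0$ on $\partial D$ is zero.
\item[\rm(ii)] If $\e$ is small, $u$ solves $(P_c)$ and $Ku^{p-1}\le1/4$ in $\{d\ge r\}$, then $u\le2e^{-(d-r)/2R}\sup_{\{d\ge r\}}u$ in that set.
\end{itemize}
\end{lem}

\begin{pf}
The function $b=\cos y_1\sum_i\cosh(\xi_i/2)$ is positive in $\overline D$ and satisfies $-\Delta b=\frac34b$. It is a strict supersolution for small $\e$, and it grows exponentially in $\xi$. Comparison with $b$ gives (i).

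For (ii), let $M(t)=\sup_{\{d\ge t\}}u$ and $r\le t\le Z-\rho_0$. By (i), $u\le\theta_0M(t)$ at all points of $\overline{\{d<Z\}}$ with $d\ge t+\rho_0$. In the open set $\omega=\Omega\setminus\overline{\{d<Z\}}$, the condition $K\ne0$ forces $u\le\eta e^{2-Z/2R}$. So the Euclidean function $v=(\e h)^{-(n-2)/2}u$ satisfies $-\Delta v\le o(1)v$ there. Since $\Omega$ lies in a fixed ball, $\sup_\omega v\le2\sup_{\partial\omega}v$. By the choice of $\theta_0$ we get $M(t+\rho_0)\le M(t)/2$. We conclude by iteration, using $R\ge\rho_0$.
\end{pf}

\begin{lem}\label{l:stable}
There is $R_0=R_0(n)$ with the following property. Let $U>0$ solve $-\Delta U=f(x,U)$ in $D\cap\{|\xi|<R_0\}$, with $f$ of class $C^1$ and $U=0$ for $|y|=1$. Assume that $0\le f\le t^p$ and $tf_t-f\ge\frac{p-1}2t^p$, and that $\partial_eU<0$ and $\partial_ef\le0$ for some horizontal $e$. Then $U\le\eta/16$ on $\{\xi=0\}$.
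\end{lem}

\begin{pf}
The function $-\partial_eU$ is a positive supersolution of $-\Delta-f_t(x,U)$. Hence, for every cutoff $\chi(\xi)$,
$$
\int f_tU^2\chi^2\le\int|\nabla(U\chi)|^2=\int fU\chi^2+\int U^2|\nabla\chi|^2 .
$$
Together with Poincar\'e's inequality in $y$, this gives $\int(U^2+U^q)\chi^2\le C\int U^2|\nabla\chi|^2$.

Take $\chi=\varrho^n$ with $\varrho=1-|\xi|/R_0$. The integrand on the right is then $C_1(R_0\varrho)^{-2}U^2\chi^2$. Where $(R_0\varrho)^2\ge C_1$, it is at most $U^2\chi^2$. Elsewhere, by Young's inequality, it is at most
$$
\tfrac12U^q\chi^2+C(R_0\varrho)^{-n}\varrho^{2n}\le\tfrac12U^q\chi^2+CR_0^{-2n}.
$$
So $\int U^q\chi^2\le CR_0^{m-2n}$. For large $R_0$, the potential $U^{p-1}$ is thus small in $L^{n/2}(\{|\xi|<2\})$, and Moser's iteration gives the result.
\end{pf}

The last lemma is a version of the estimates of \cite{BC}. Distances are Euclidean, $r>0$ is fixed, and $\varphi_{(a,\lambda)}=(\delta_{(a,\lambda)}-\delta_{(a,\lambda)}|_{\partial B(a,r)})_+$.

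\begin{lem}\label{l:test}
Fix $k$, and let $u=\sum_{i=1}^kt_i\varphi_{(a_i,\lambda)}$ with $t_i\ge0$ and $a_i\in\R^n$. The following statements hold uniformly as $\lambda\to\infty$.
\begin{itemize}
\item[\rm(i)] $J(u)\le kS+o(1)$, and there is $t_*=t_*(k)$ such that $J(u)<-S$ if $\sum t_i\ge t_*$.
\item[\rm(ii)] If $J(u)\to kS$, then $t_i\to1$, $\lambda|a_i-a_l|\to\infty$ for $i\ne l$, and $u^qdx/nS-\sum[a_i]\to0$ weakly.
\item[\rm(iii)] There is $\rho=\rho(n)>0$ such that $J(u)<kS$ for large $\lambda$, whenever at least half of the points $a_i$ have another point $a_l$ within distance $\rho r$.
\end{itemize}
\end{lem}

\begin{pf}
By scaling we take $r=1$, and we write $\varphi_i$ and $\delta_i$. The number $t_*$ exists because $J(u)\le C(\sum t_i)^2-C^{-1}\sum t_i^q$. For bounded $t_i$ we have $J(u)=J(U)+o(1)$, where $U=\sum t_i\delta_i$. Now
$$
\int|\nabla U|^2=\int U\sum t_i\delta_i^p\le\int U^2\max_i\delta_i^{p-1},
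$$
so Young's inequality gives $J(U)\le\frac1n\int\max_i\delta_i^q\le kS$. This proves (i). Equality in the limit forces $\lambda|a_i-a_l|\to\infty$. Then $J(U)=\sum J(t_i\delta_i)+o(1)$, and (ii) follows.

For (iii) we may assume, by (ii), that $t_i\to1$. Multiply the convexity inequality $u^p\ge(t_i\varphi_i)^p+p(t_i\varphi_i)^{p-1}(u-t_i\varphi_i)$ by $t_i\varphi_i$ and sum over $i$. Since $-\Delta\varphi_i\le\delta_i^p\mathbf 1_{B(a_i,1)}$, we obtain
$$
J(u)\le\sum_iJ(t_i\varphi_i)+\sum_{i\ne l}t_it_l\int_{B(a_i,1)}\Big(\frac12\delta_i^p-\frac pq\,t_i^{p-1}\varphi_i^p\Big)\varphi_l .
$$
We have $p/q>1/2$ and $J(t_i\varphi_i)\le S+C\lambda^{2-n}$. Moreover $\delta_i-\varphi_i$ and $\int\varphi_l$ are both $O(\lambda^{-(n-2)/2})$. Hence
$$
J(u)\le kS+Ck\lambda^{2-n}-\frac1C\sum_{i\ne l}\int\varphi_i^p\varphi_l+O_k(\lambda^{-n}),
$$
with $C=C(n)$. If $|a_i-a_l|\le\rho\le1/8$, then $\int\varphi_i^p\varphi_l\ge(\lambda\rho)^{2-n}/C$ for large $\lambda$. There are at least $k/2$ such terms, so (iii) holds for small $\rho$.
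\end{pf}

\end{document}
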